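\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of energy stability for the Implicit-Explicit
discretization of the Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Tang proved that the unstabilized implicit-explicit Fourier-spectral scheme for the
Cahn-Hilliard equation dissipates the energy under a time step constraint of order
$\nu^{5/3}$, $\nu^3$, $\nu^7$ in dimensions $1$, $2$, $3$. Their proof rests on maximum norm
bounds for the numerical solution. We give a self-contained proof of about one page which
needs no such bounds and treats the three dimensions together. It follows the energy along the
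line through two consecutive iterates and uses only Ladyzhenskaya's inequality and Taylor's
formula. The constants are explicit, and the additional constraint involving the maximum norm
of the initial data is removed.
\end{abstract}

\section{Introduction}

The Cahn-Hilliard equation \cite{CH58} models the separation of a binary mixture into its
phases. On the unit torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\le 3$, it reads
\begin{align}\label{CH}
\partial_t u=\Delta\bigl(-\nu\Delta u+f(u)\bigr),\qquad u|_{t=0}=u_0,
\end{align}
where $u$ is real-valued, $\nu>0$ and $f(u)=u^3-u$. Its solutions dissipate the energy
\begin{align*}
\mathcal E(u)=\int_{\mathbb T^d}\Bigl(\frac\nu2|\nabla u|^2+\frac14(u^2-1)^2\Bigr)\,dx,
\end{align*}
and a numerical scheme with the same property is called energy stable.

Several families of schemes obtain energy stability by design. Convex splitting \cite{Eyre98}
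treats the cubic term implicitly. Stabilized schemes \cite{HLT07,SY10,LQT16,Li22} add a damping
term, sometimes together with a truncation of $f$. Auxiliary variable schemes \cite{SXY19}
dissipate a modified energy. The implicit-explicit (IMEX) scheme of Chen and Shen \cite{CS98}
has none of these features. Since $f'$ is unbounded and \eqref{CH} has no maximum principle,
its stability is harder to establish. This was done by Li and Tang \cite{LT20}; see also Li,
Quan and Tang \cite{LQuT22}, where convergence is studied as well.

The method of \cite{LT20}, called Trade-Energy-For-$L^\infty$, develops that of \cite{LQT16}.
A discrete energy inequality reduces the problem to bounding $\|u^n\|_\infty$ and
$\|u^{n+1}\|_\infty$. These bounds are derived from $L^p$ estimates for the kernels of
$(1+\nu\tau\Delta^2)^{-1}$ and $\Delta(1+\nu\tau\Delta^2)^{-1}$, and are carried through an
induction together with the energy. Each dimension has its own computation, and $d=3$ requires
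a different choice of norms. To our knowledge this has remained the only approach to the
theorem. The purpose of this note is to show that the maximum norm can be left out altogether.

Let $X_N$ be the space of real trigonometric polynomials whose frequencies $k\in\mathbb Z^d$
satisfy $\max_j|k_j|\le N$, and let $\Pi_N$ be the $L^2$-orthogonal projection onto $X_N$.
For a time step $\tau>0$, the IMEX scheme is
\begin{align}\label{scheme}
\begin{cases}
\displaystyle\frac{u^{n+1}-u^n}{\tau}=-\nu\Delta^2u^{n+1}+\Delta\Pi_N\bigl(f(u^n)\bigr),
\quad n\ge0,\\[2mm]
u^0=\Pi_Nu_0.
\end{cases}
\end{align}
The operator $1+\nu\tau\Delta^2$ is invertible on $X_N$, so \eqref{scheme} defines a sequence
$u^n\in X_N$.

\begin{thm}[Conditional energy stability]\label{thm1}
Let $d\le3$, $\nu>0$, $N\ge2$ and $u_0\in H^1(\mathbb T^d)$. Put $E_0=\mathcal E(u^0)$. If
\begin{align}\label{tau}
0<\tau\le\bigl(2+6\sqrt{E_0}\bigr)^{-\frac{8}{4-d}}\;\nu^{\frac{4+d}{4-d}},
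\end{align}
then the solution of \eqref{scheme} satisfies
\begin{align*}
\mathcal E(u^{n+1})\le\mathcal E(u^n),\qquad\forall\,n\ge0.
\end{align*}
\end{thm}

\begin{rem}
The main theorem of Li and Tang \cite[Theorem 1.2]{LT20} has the same conclusion. It assumes
that $u_0$ has mean zero and that
\begin{align*}
0<\tau\le\min\Bigl\{\frac{8\nu}{9\|u^0\|_\infty^4},\ \tau^{(1)}_{\max}\Bigr\},\qquad
\tau^{(1)}_{\max}=
\begin{cases}
C_1\nu^{5/3},&d=1,\\
C_2\nu^{3},&d=2,\\
C_3\nu^{7},&d=3,
\end{cases}
\end{align*}
for some constants $C_d>0$ depending only on $E_0$. Theorem \ref{thm1} contains this
statement, with
\begin{align*}
C_1=(2+6\sqrt{E_0})^{-8/3},\qquad C_2=(2+6\sqrt{E_0})^{-4},\qquad C_3=(2+6\sqrt{E_0})^{-8}.
\end{align*}
It also shows that the first entry of the minimum and the mean zero assumption can be dropped.
For large $E_0$ our $C_d$ is of order $E_0^{-4/(4-d)}$, as are the constants in
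\cite[Theorems 5.3, 6.2, 6.4]{LT20}.
\end{rem}

The proof studies the function $g(s)=\mathcal E(u^n+sw)$, where $w=u^{n+1}-u^n$. It has three
steps.

\medskip
Step 1. The scheme gives $g'(0)=-D$, where $D\ge 0$ is a natural dissipation.

Step 2. The nonlinear term in $g''(s)$ is $\int f'(v)w^2\,dx$ with $v=u^n+sw$. We bound it by
$\|f'(v)\|_2\|w\|_4^2$, in place of the usual $\|f'(v)\|_\infty\|w\|_2^2$. The energy of $v$
controls the first factor, and $D$ controls the second. This gives $g''\le2D$ wherever
$g\le E_0$.

Step 3. A function with these two properties cannot return to the value $g(0)$ before $s=1$.

\medskip
\noindent
In particular no a priori bound on $u^{n+1}$ is required in any norm, and the induction
involves the energy alone.

Each ingredient is known. The identity in Step 1 and the $L^2$ bound for $w$ in Step 2 are
standard; compare \cite[Lemma 2.8]{LT20} and \cite{HLT07,Li22}. That the $L^4$ control provided
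by the potential energy leads to the exponent $\frac{4+d}{4-d}$ was observed in
\cite[Remark 1.3]{LT20}. Step 3 is the classical argument for gradient descent when the
gradient is Lipschitz only on a sublevel set; see Armijo \cite{Arm66}, Ortega and Rheinboldt
\cite[Chapter 14]{OR70} and, for convex energies arising from PDE, \cite[Section 3]{PSW20}.
The link between semi-implicit schemes and such descent methods is discussed in \cite{JSB19}.
Our contribution is to combine these ingredients through the estimate in Step 2.

Section 2 fixes notation and proves the one inequality we need. Theorem \ref{thm1} is proved in
Section 3, and Section 4 records two by-products.

\section{Notation and preliminaries}

We write $\|\cdot\|_p$ for the $L^p(\mathbb T^d)$ norm, $(\cdot,\cdot)$ for the $L^2$ inner
product, and $\hat w(k)=\int_{\mathbb T^d}w(x)e^{-2\pi ik\cdot x}\,dx$. The following is
Ladyzhenskaya's inequality \cite{Lad69}, a case of the Gagliardo-Nirenberg inequalities
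\cite{Nir59}. Any constant would suffice to recover the theorem of \cite{LT20}. We include a
standard Fourier proof, which gives a convenient one.

\begin{lem}[Ladyzhenskaya's inequality]\label{lem1}
Let $d\le3$. Every trigonometric polynomial $w$ on $\mathbb T^d$ with mean zero satisfies
\begin{align*}
\|w\|_4^2\le\bigl(2\|w\|_2^2\bigr)^{1-\frac d4}\bigl(\|\nabla w\|_2^2\bigr)^{\frac d4}.
\end{align*}
\end{lem}

\begin{proof}
Assume $w\ne0$. Set $\ell=\|w\|_2/\|\nabla w\|_2$ and $m(\xi)=1+(2\pi\ell|\xi|)^2$, so that
$\sum_k m(k)|\hat w(k)|^2=2\|w\|_2^2$. The Hausdorff-Young inequality
$\|w\|_4\le\|\hat w\|_{l^{4/3}}$ and H\"older's inequality give
\begin{align*}
\|w\|_4^4\le\Bigl(\sum_{k\ne0}|\hat w(k)|^{\frac43}\Bigr)^3
\le\bigl(2\|w\|_2^2\bigr)^2\sum_{k\ne0}m(k)^{-2}.
\end{align*}
On the unit cube centered at $k\ne0$ we have $|\xi|\le|k|+\frac{\sqrt3}2\le2|k|$. Therefore
\begin{align*}
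\sum_{k\ne0}m(k)^{-2}\le\int_{\mathbb R^d}m(\xi/2)^{-2}\,d\xi
=(\pi\ell)^{-d}\int_{\mathbb R^d}\frac{d\eta}{(1+|\eta|^2)^2}\le(2\ell^2)^{-\frac d2},
\end{align*}
because the last integral equals $\pi/2$, $\pi$, $\pi^2$ for $d=1,2,3$. Insert the value of
$\ell$ and take square roots.
\end{proof}

\section{Proof for general $\nu>0$ and $d\le3$}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\epsilon=\tau^{\frac{4-d}8}\nu^{-\frac{4+d}8}$. Condition \eqref{tau} says that
$(2+6\sqrt{E_0})\,\epsilon\le1$. By induction it is enough to prove that
$\mathcal E(u^n)\le E_0$ implies $\mathcal E(u^{n+1})\le\mathcal E(u^n)$. Put
\begin{align*}
w=u^{n+1}-u^n,\qquad \mu=-\nu\Delta u^{n+1}+\Pi_Nf(u^n).
\end{align*}
The scheme reads $w=\tau\Delta\mu$, so $w\in X_N$ has mean zero. We may assume $w\neq0$. Define
\begin{align*}
g(s)=\mathcal E(u^n+sw),\qquad D=\tau\|\nabla\mu\|_2^2+\nu\|\nabla w\|_2^2>0.
\end{align*}
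We must show that $g(1)\le g(0)$.

\medskip
Step 1. The first derivative. Since $\Pi_Nw=w$ and $(\mu,w)=-\tau\|\nabla\mu\|_2^2$,
\begin{align}\label{g1}
g'(0)=\nu(\nabla u^n,\nabla w)+(f(u^n),w)=(\mu,w)-\nu\|\nabla w\|_2^2=-D.
\end{align}

Step 2. The second derivative. By the Cauchy-Schwarz inequality and the definition of $D$,
\begin{align}\label{w2}
2\|w\|_2^2=-2\tau(\nabla\mu,\nabla w)\le\sqrt{\tau/\nu}\;D,\qquad\|\nabla w\|_2^2\le D/\nu.
\end{align}
Lemma \ref{lem1} turns these two bounds into $\|w\|_4^2\le\epsilon D$. Suppose that
$g(s)\le E_0$, and let $v=u^n+sw$. Then $\|v^2-1\|_2\le2\sqrt{E_0}$, so
$f'(v)=2+3(v^2-1)$ satisfies $\|f'(v)\|_2\le2+6\sqrt{E_0}$. Hence
\begin{align}\label{g2}
g''(s)=\nu\|\nabla w\|_2^2+(f'(v),w^2)\le D+(2+6\sqrt{E_0})\,\epsilon D\le2D
\qquad\text{whenever }g(s)\le E_0.
\end{align}

Step 3. The first return. The function $g$ is a quartic polynomial with positive leading
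coefficient, and $g'(0)<0$. So there is a smallest $s_*>0$ with $g(s_*)=g(0)$, and
$g\le g(0)\le E_0$ on $[0,s_*]$. Taylor's formula with \eqref{g1} and \eqref{g2} gives
\begin{align*}
0=g(s_*)-g(0)\le-Ds_*+Ds_*^2.
\end{align*}
Thus $s_*\ge1$, and therefore $g(1)\le g(0)$.
\end{proof}

\section{Concluding remarks}

The same argument gives two further results.

First, the constraint improves when the energy is small. In \eqref{g2}, estimate the term
$2\|w\|_2^2$ directly by \eqref{w2}. This shows that \eqref{tau} can be replaced by
\begin{align*}
\sqrt{\tau/\nu}+6\sqrt{E_0}\;\tau^{\frac{4-d}8}\nu^{-\frac{4+d}8}\le1.
\end{align*}
Suppose that $E_0\le A\sqrt\nu$, which is the size of the energy of a phase separated state
with interfaces of bounded area. Then it suffices to take
$\tau\le\min\{\nu/4,\ (144A)^{-\frac4{4-d}}\nu^{\frac{2+d}{4-d}}\}$. For small $\nu$ this is of
order $\nu$, $\nu^2$, $\nu^5$ in dimensions $1$, $2$, $3$.

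Second, the Fourier basis plays no role in Section 3. Let $\Omega\subset\mathbb R^d$ be a
bounded connected Lipschitz domain, and let $V\subset H^1(\Omega)$ be a finite-dimensional
space containing the constants, such as a conforming finite element space. Given $u^n\in V$,
define $u^{n+1},\mu\in V$ by
\begin{align*}
(u^{n+1}-u^n,\phi)=-\tau(\nabla\mu,\nabla\phi),\qquad
(\mu,\psi)=\nu(\nabla u^{n+1},\nabla\psi)+(f(u^n),\psi),\qquad\forall\,\phi,\psi\in V.
\end{align*}
The choices $\phi=1,\mu,w$ and $\psi=w$ give all the identities used in Section 3. By the
Gagliardo-Nirenberg and Poincar\'e inequalities, Lemma \ref{lem1} holds for mean zero functions
in $H^1(\Omega)$ up to a factor depending only on $\Omega$. Hence Theorem \ref{thm1} holds for
this scheme once the right-hand side of \eqref{tau} is multiplied by a constant $c_\Omega>0$,
which does not depend on $V$.

\frenchspacing
\end{document}
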